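\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\yb}{\bar y}

\begin{document}

\title{The $\frac85$ Bound for the Metric $s$-$t$ Path TSP\\
without Correction Vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The randomized Christofides' algorithm for the metric $s$-$t$ path
Traveling Salesman Problem (TSP) is due to [An, Kleinberg, and Shmoys,
STOC 2012], who proved an approximation factor of $\frac{1+\sqrt5}{2}$.
[Seb\H{o}, IPCO 2013] lowered the factor to $\frac85$, and [Gao, 2014]
derived both results from one correction vector. We give a short proof of
the factor $\frac85$ that has no correction vectors, no narrow cuts and no
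parameters to choose. It averages optimal dual solutions of the $T$-join
problems, and its only numerical estimate is $p(1-p)\le\frac14$. The bound
is relative to the linear programming (LP) relaxation and holds for every
convex decomposition into spanning trees. The proof also covers connected
$T$-joins, and it gives the factor $\frac32$ for half-integral LP solutions.
\end{abstract}

\section{Introduction}

The metric $s$-$t$ path TSP is the version of the Traveling Salesman
Problem in which both ends of the route are prescribed. The input is a
complete graph with nonnegative edge costs satisfying the triangle
inequality, together with two distinct vertices $s$ and $t$. The goal is a
cheapest Hamiltonian path with ends $s$ and $t$.

Christofides' algorithm \cite{Chr76} adds a cheapest $T$-join to a minimum
spanning tree in order to repair its degree parities. For paths, Hoogeveen
\cite{Hoo91} showed that this gives the factor $\frac53$. An, Kleinberg, and
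Shmoys \cite{AKS12} sampled the tree from a convex decomposition of an
optimal LP solution and obtained $\frac{1+\sqrt5}{2}$. Seb\H{o} \cite{Seb13}
proved that the same algorithm achieves $\frac85$. Gao \cite{Gao14} then
unified the two analyses by a correction vector supported on a cheapest
edge of each narrow cut. Smaller factors are now known; see
\cite{Vyg16,SvZ19,Zen19,Tra20} and the book \cite{TV24}. These results use a
special decomposition or a different algorithm, whereas the theorem
considered here allows any decomposition.

The shortest earlier proofs of this theorem that we know of are the accounts
of Seb\H{o}'s analysis by Vygen \cite[Sections 1.5--1.8]{Vyg16} and Traub
\cite[Section 4]{Tra20}. Like \cite{AKS12,Seb13,Gao14}, they construct a
fractional $T$-join for each tree. They single out the \emph{narrow} cuts,
those of LP value below $2$, and define a correction vector for each of them.
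These vectors are added, with truncated coefficients, to a parametrized
combination of the LP solution and parts of the tree. One then checks
feasibility, bounds a rational function of the cut value, and fixes the
parameters.

In this paper, we do not construct a fractional $T$-join. We take an
arbitrary optimal dual solution of each $T$-join problem and form the mean,
which we call the \emph{averaged cut packing}. Its value is exactly the
expected cost of the $T$-join. The loss with respect to Wolsey's analysis of
closed tours \cite{Wol80} then becomes a single sum, and we bound this sum by
writing a probability $p$ as $p(1-p)+p^2$.

The facts about trees that we use are known, and we prove them where they
are needed. Lemma~\ref{lem:cut}(i) comes from \cite{AKS12}. Splitting the
tree into its $s$-$t$ path and a $T$-join, and charging the $s$-$t$ cuts that
are crossed once to the path, are ideas of \cite{Seb13}.
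Lemma~\ref{lem:cut}(ii) plays the role of the cheapest edge in \cite{Gao14}.
Our intermediate bound (\ref{eq:main}) is also the one reached in
\cite{Tra20}, and a form of $p(1-p)\le\frac14$ appears in
\cite[Section 2.2]{Vyg16}. Our contribution is the dual argument that leads
from these facts to the theorem.

Section~\ref{sec:pre} fixes notation and states the Edmonds--Johnson theorem,
which the earlier proofs also use and which is the only outside result in our
cost analysis. Section~\ref{sec:acp} contains the proof.

\section{Preliminaries}\label{sec:pre}

Denote the graph by $G=(V,E)$ and the costs by $c$. For $S\subseteq V$, the
edges with exactly one end in $S$ form $\delta(S)$, and those with both ends
in $S$ form $E(S)$. Since $\delta(S)=\delta(V\setminus S)$, we name each cut
by the side containing $s$: a \emph{cut} is a set $S$ with
$s\in S\subsetneq V$. It is an \emph{$s$-$t$ cut} if $t\notin S$. Sums
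indexed by $S$ run over cuts. An edge set \emph{crosses} $S$ if it meets
$\delta(S)$. For $z\in\mathbb{R}^E$ and $D\subseteq E$, we write
$z(D)=\sum_{e\in D}z_e$ and $c(z)=\sum_{e\in E}c_ez_e$. Trees and paths are
identified with their edge sets.

\subsection{Linear program}

The algorithm starts from the Held--Karp relaxation for paths:
\[
\begin{array}{rll}
\textbf{(L.P.1)}\quad\text{minimize:} & c(x) & \\
\text{subject to:} & x(\delta(\{v\}))=1 & \text{for } v\in\{s,t\},\\
 & x(\delta(\{v\}))=2 & \text{for } v\notin\{s,t\},\\
 & x(\delta(S))\ge 1 & \text{for every $s$-$t$ cut } S,\\
 & x(\delta(S))\ge 2 & \text{for every other cut } S,\\
 & 0\le x_e\le 1 & \text{for } e\in E.
\end{array}
\]
Every Hamiltonian $s$-$t$ path gives a feasible solution. A feasible $x$
satisfies $x(E)=|V|-1$ and, for $\emptyset\ne U\subsetneq V$,
\[
2x(E(U))=2|U|-|U\cap\{s,t\}|-x(\delta(U))\le 2(|U|-1).
\]
Together with $x\ge0$, these constraints describe the spanning tree polytope
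\cite[Chapter 50]{Sch03}, so $x$ is a convex combination of spanning trees.
An optimal solution and such a decomposition can be computed in polynomial
time; see \cite{AKS12} and \cite[Theorem 51.5]{Sch03}.

\subsection{$T$-joins and cut packings}

Let $T\subseteq V$ have even size. A \emph{$T$-join} is an edge set whose
vertices of odd degree are exactly those of $T$. A cut $S$ is \emph{$T$-odd}
if $|S\cap T|$ is odd. Summing degrees over $S$ shows that every $T$-join
crosses every $T$-odd cut.

A \emph{cut packing} assigns a weight $y_S\ge0$ to each cut so that
$\sum_{S:\,e\in\delta(S)}y_S\le c_e$ for every edge $e$. Its \emph{value} is
$\sum_S y_S$. Multiplying these constraints by numbers $z_e\ge0$ and adding
gives
\begin{equation}\label{eq:weak}
\sum_S y_S\,z(\delta(S))\le c(z).
\end{equation}
We use the Edmonds--Johnson theorem on the $T$-join polyhedron in its dual
form; see also \cite[Chapter 29]{Sch03}.

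\begin{theorem}[\cite{EJ73}]\label{thm:EJ}
In a connected graph with nonnegative edge costs, the minimum cost of a
$T$-join equals the maximum value of a cut packing supported on the $T$-odd
cuts.
\end{theorem}

\subsection{Randomized Christofides' algorithm}

The algorithm of \cite{AKS12} has three steps.
\begin{enumerate}
\item Compute an optimal solution $x$ of (L.P.1) and write it, in any way, as
a convex combination of spanning trees. Draw a tree $J$, using the
coefficients as probabilities.
\item Let $T$ be the symmetric difference of $\{s,t\}$ and the set of
odd-degree vertices of $J$. Compute a minimum-cost $T$-join $F$.
\item The disjoint union of $J$ and $F$ is connected, and its odd-degree
vertices are $s$ and $t$. Shortcut an Eulerian $s$-$t$ trail of it to a
Hamiltonian $s$-$t$ path.
\end{enumerate}
By the triangle inequality, the output costs at most $c(J)+c(F)$.

\section{Averaged cut packing}\label{sec:acp}

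Let $x\in\mathbb{R}^E$ be any vector and $J$ any random spanning tree such
that
\begin{equation}\label{eq:hyp}
\begin{array}{ll}
\Pr(e\in J)\le x_e & \text{for every edge } e,\\[2pt]
x(\delta(S))\ge2 & \text{for every cut $S$ that is not an $s$-$t$ cut}.
\end{array}
\end{equation}
Both conditions hold in the algorithm. Define $T$ and $F$ as in Step~2, and
let $P$ be the path from $s$ to $t$ in $J$. Deleting $P$ from $J$ changes the
degree parity at $s$ and $t$ and nowhere else, so $J\setminus P$ is a
$T$-join.

Borrowing a term from \cite{SvZ19}, we call a cut $S$ \emph{lonely} if it is
an $s$-$t$ cut and $\delta(S)\cap J$ consists of a single edge $e_S$. This
edge lies on $P$, because $P$ crosses $S$. It also determines $S$, which is
the component of $s$ in $J\setminus\{e_S\}$. Thus distinct lonely cuts give
distinct edges of $P$. For every cut $S$, put
\[
p_S=\Pr(S\text{ is lonely}).
\]

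For each tree $J$, Theorem~\ref{thm:EJ} provides a cut packing $y^J$ of value
$c(F)$ supported on the $T$-odd cuts. The \emph{averaged cut packing} is
\[
\yb=\E(y^J).
\]
As a convex combination of cut packings, it is a cut packing, and its value
is $\E(c(F))$. Note that $p$ and $\yb$ are not random.

\begin{lemma}\label{lem:cut}
For every cut $S$,
\begin{itemize}
\item[(i)] $x(\delta(S))\ge 2-p_S$, and
\item[(ii)] $\yb_S\le(1-p_S)\,c_e$ for every $e\in\delta(S)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By (\ref{eq:hyp}), we may assume that $S$ is an $s$-$t$ cut. Then
$|\delta(S)\cap J|$ is $1$ when $S$ is lonely and at least $2$ otherwise, and
its expectation is at most $x(\delta(S))$.

(ii) We always have $y^J_S\le c_e$. When $S$ is lonely, the $T$-join
$J\setminus P$ does not cross $S$, so $S$ is not $T$-odd and $y^J_S=0$.
\end{proof}

\subsection{The $\frac85$-approximation via the averaged cut packing}

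\begin{theorem}[\cite{Seb13}]\label{thm:main}
If (\ref{eq:hyp}) holds, then $\E(c(F))\le\frac35c(x)$. Hence the expected
cost of the path found by the randomized Christofides' algorithm is at most
$\frac85$ times the optimal value of (L.P.1).
\end{theorem}

\begin{proof}
By (\ref{eq:weak}) for $\yb$ and $x$, and then by Lemma~\ref{lem:cut}(i),
\begin{align}
2\,\E(c(F))-c(x)
 &\le \sum_S\bigl(2-x(\delta(S))\bigr)\,\yb_S \label{eq:deficit}\\
 &\le \sum_S p_S\,\yb_S
 \;=\; \sum_S p_S(1-p_S)\,\yb_S+\sum_S p_S^2\,\yb_S. \nonumber
\end{align}
We bound each of the last two sums using $p_S(1-p_S)\le\frac14$. Only
$s$-$t$ cuts have $p_S>0$, and $P$ always crosses all of them. So
(\ref{eq:weak}), applied to the incidence vector of $P$, gives
\[
\sum_S p_S(1-p_S)\,\yb_S
 \le \tfrac14\,\E\Bigl(\sum_S \yb_S\,|\delta(S)\cap P|\Bigr)
 \le \tfrac14\,\E(c(P)).
\]
By Lemma~\ref{lem:cut}(ii), we have $p_S\,\yb_S\le\frac14c_e$ for every
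$e\in\delta(S)$. Since the edges $e_S$ are distinct edges of $P$,
\[
\sum_S p_S^2\,\yb_S
 = \E\Bigl(\sum_{S\text{ lonely}}p_S\,\yb_S\Bigr)
 \le \tfrac14\,\E\Bigl(\sum_{S\text{ lonely}}c_{e_S}\Bigr)
 \le \tfrac14\,\E(c(P)).
\]
Together, these bounds give
\begin{equation}\label{eq:main}
4\,\E(c(F))\le 2c(x)+\E(c(P)).
\end{equation}
Since $J\setminus P$ is a $T$-join and $\E(c(J))\le c(x)$, we also have
\[
\E(c(F))\le c(x)-\E(c(P)).
\]
Adding this to (\ref{eq:main}) yields $5\,\E(c(F))\le3c(x)$. Therefore
$\E(c(J)+c(F))\le\frac85c(x)$.
\end{proof}

Because $\frac85<\frac{1+\sqrt5}{2}$, the theorem contains both approximation
factors derived in \cite[Section 3]{Gao14}. It also applies to the
deterministic algorithm that tries every tree of the decomposition and keeps
the best path.

\begin{remark}
The proof gives Seb\H{o}'s theorem for connected $T$-joins as well. Let $G$
be any connected graph with nonnegative costs, let an even set $T_0$ take the
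place of $\{s,t\}$, and name cuts by the side containing some fixed vertex.
Read ``$T_0$-odd cut'' for ``$s$-$t$ cut'', and let $P$ be the unique
$T_0$-join in $J$. We used only two properties of the set $P\subseteq J$: it
crosses all these cuts, and $J\setminus P$ is a $T$-join. Both remain true.
So the disjoint union of $J$ and $F$ is a connected spanning multigraph with
odd-degree set $T_0$ and expected cost at most $\frac85c(x)$.

Moreover, (\ref{eq:hyp}) has no degree constraints and only asks that $x$
dominate a convex combination of trees. It therefore also covers the weaker
relaxation of \cite{Seb13}, called (L.P.4) in \cite{Gao14}.
\end{remark}

\subsection{Half-integral solutions}

The rounding result of \cite[Section 4]{Gao14} follows from the first line of
the proof above.

\begin{corollary}[\cite{Gao14}]
Run on a half-integral feasible solution $x$ of (L.P.1), the randomized
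Christofides' algorithm finds a path of expected cost at most $\frac32c(x)$.
\end{corollary}

\begin{proof}
Each cut value $x(\delta(S))=\sum_{v\in S}x(\delta(\{v\}))-2x(E(S))$ is an
integer. If it is below $2$, then Lemma~\ref{lem:cut} gives first $p_S=1$ and
then $\yb_S=0$. So the sum in (\ref{eq:deficit}) has no positive term, and
$\E(c(F))\le\frac12c(x)$.
\end{proof}

\begin{thebibliography}{AKS12}

\bibitem[AKS12]{AKS12}
H.-C. An, R.~Kleinberg, and D.~B. Shmoys.
\newblock Improving Christofides' algorithm for the $s$-$t$ path TSP.
\newblock In {\em Proc.\ 44th STOC}, pages 875--886, 2012.

\bibitem[Chr76]{Chr76}
N.~Christofides.
\newblock Worst-case analysis of a new heuristic for the travelling salesman
problem.
\newblock Technical report, Carnegie Mellon University, 1976.

\bibitem[EJ73]{EJ73}
J.~Edmonds and E.~L. Johnson.
\newblock Matching, Euler tours and the Chinese postman.
\newblock {\em Mathematical Programming}, 5:88--124, 1973.

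\bibitem[Gao14]{Gao14}
Z.~Gao.
\newblock On the metric $s$-$t$ path traveling salesman problem.
\newblock arXiv:1404.7569, 2014.

\bibitem[Hoo91]{Hoo91}
J.~A. Hoogeveen.
\newblock Analysis of Christofides' heuristic: Some paths are more difficult
than cycles.
\newblock {\em Operations Research Letters}, 10:291--295, 1991.

\bibitem[Sch03]{Sch03}
A.~Schrijver.
\newblock {\em Combinatorial Optimization: Polyhedra and Efficiency}.
\newblock Springer, 2003.

\bibitem[Seb13]{Seb13}
A.~Seb\H{o}.
\newblock Eight-fifth approximation for the path TSP.
\newblock In {\em Proc.\ 16th IPCO}, pages 362--374, 2013. arXiv:1209.3523.

\bibitem[SvZ19]{SvZ19}
A.~Seb\H{o} and A.~van Zuylen.
\newblock The salesman's improved paths through forests.
\newblock {\em Journal of the ACM}, 66(4), 2019. arXiv:1604.02486.

\bibitem[Tra20]{Tra20}
V.~Traub.
\newblock Improving on Best-of-Many-Christofides for $T$-tours.
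\newblock {\em Operations Research Letters}, 48(6):798--804, 2020.
arXiv:2009.09743.

\bibitem[TV24]{TV24}
V.~Traub and J.~Vygen.
\newblock {\em Approximation Algorithms for Traveling Salesman Problems}.
\newblock Cambridge University Press, 2024.

\bibitem[Vyg16]{Vyg16}
J.~Vygen.
\newblock Reassembling trees for the traveling salesman.
\newblock {\em SIAM Journal on Discrete Mathematics}, 30(2):875--894, 2016.
arXiv:1502.03715.

\bibitem[Wol80]{Wol80}
L.~A. Wolsey.
\newblock Heuristic analysis, linear programming and branch and bound.
\newblock {\em Mathematical Programming Study}, 13:121--134, 1980.

\bibitem[Zen19]{Zen19}
R.~Zenklusen.
\newblock A 1.5-approximation for path TSP.
\newblock In {\em Proc.\ 30th SODA}, pages 1539--1549, 2019.

\end{thebibliography}

\end{document}
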